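# When does a 2:1 resonance make a star pulsate chaotically?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow reconstructions of RV Tauri and semiregular light curves point to chaos produced by an unstable mode and a damped overtone of about twice its frequency. We determine exactly for which couplings this mechanism works in the resonant amplitude equations of lowest order. The coupling has a single invariant, a phase ψ. Strange attractors exist for suitable growth rates and detuning if and only if sin ψ ≠ 0, that is, if and only if the coupling is nonconservative. They arise from a Shilnikov loop attached to a periodic pulsation. As a consequence, every generic 2:1 resonant double Hopf bifurcation unfolds chaos, with arbitrarily small growth rates and amplitudes. The proofs use no numerical computation.

## 1 Introduction

Self-excited stellar pulsations of large amplitude often involve only a few modes, and amplitude equations are the standard way to describe them [1]. The same resonance can have very different effects. In the bump Cepheids, a 2:1 resonance locks a damped overtone to the fundamental mode, and the light curve is periodic. In the RV Tauri and semiregular stars, it is held responsible for irregular light curves.

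The evidence for the second statement comes from Buchler and Kolláth [2], and was extended in [3]. For R Scuti they reconstructed a four-dimensional chaotic flow of Lyapunov dimension 3.1–3.2. Its fixed point has one unstable and one stable spiral pair, with frequencies near the ratio 1:2. They interpreted this as a generalized Shilnikov scenario. Such a scenario also needs a homoclinic orbit, which eigenvalues cannot supply. It therefore remained to be shown that the two modes can produce chaos, and under what condition.

The resonance itself has a long history. Moskalik [4] studied the modulations it causes in stars. Knobloch and Proctor [5] and LeBlanc and Langford [6] analysed its normal form and periodic solutions, and LeBlanc [7] studied secondary bifurcations. Chaos has been found numerically and through asymptotic return maps, mainly when the *higher* frequency is the unstable one. This was done by Wersinger, Finn and Ott [8], by Hughes and Proctor [9], who included nonconservative coupling, and recently by Guo and Ogilvie [10]. Rigorous results on the birth of Shilnikov loops concern other singularities, namely the triple zero [11] and the Hopf-zero point [12]. The latter result requires a nondegeneracy condition that no finite jet determines. We know of no earlier theorem that decides which 2:1 couplings admit chaos.

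We give such a theorem here. Conservative couplings are excluded by explicit Lyapunov functions. For every other coupling we construct Shilnikov loops. The construction borrows two general ideas: shooting, as used by Hastings and Troy [13], and drift obtained by alternating a twist with an area-preserving map, as in Moeckel [14].

## 2 The resonant amplitude equations

To lowest nonlinear order, two modes with $\omega_2\approx2\omega_1$ obey

$$\dot z_1=(\kappa+i\omega_1)z_1+c_1\bar z_1z_2,\qquad \dot z_2=(-\gamma+i\omega_2)z_2+c_2z_1^2 .$$

We assume $c_1c_2\ne0$ and, as in [2], $\kappa>0$ and $\gamma>0$. Put $a=|c_1c_2|^{1/2}z_1e^{-i\omega_1t}$ and $b=c_1z_2e^{-2i\omega_1t}$. Then

$$\dot a=\kappa a+\bar ab,\qquad \dot b=(-\gamma+i\delta)b-e^{i\psi}a^2, \tag{1}$$

where $\delta=\omega_2-2\omega_1$ and $\psi=\arg(-c_1c_2)$. When $\sin\psi=0$, the quadratic terms conserve $|a|^2\pm|b|^2$, and we call the coupling *conservative*. Adiabatic coupling in a star has $\psi=0$.

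The plane $a=0$ is invariant and is the stable manifold of the origin. The motion in it is linear, so the static state of (1) never has a homoclinic orbit.

Off this plane we remove the symmetry $(a,b)\mapsto(e^{i\alpha}a,e^{2i\alpha}b)$ by setting $Z=|a|^2$ and $x+iy=b\bar a/a$:

$$\begin{aligned}\dot Z&=2Z(\kappa+x),\\ \dot x&=-\gamma x-\delta y+2y^2-Z\cos\psi,\\ \dot y&=-\gamma y+\delta x-2xy-Z\sin\psi .\end{aligned}\tag{2}$$

Equilibria of (2) with $Z>0$ are periodic pulsations of constant amplitude, which we call *steady*. Both (1) and (2) have divergence $2(\kappa-\gamma)$.

A *Shilnikov loop* is an orbit of a three-dimensional flow homoclinic to an equilibrium with eigenvalues $\lambda>0$ and $-\nu\lambda\pm i\omega$, where $\omega\ne0$ and $0<\nu<1$. A *strange attractor* is a compact invariant set, other than a single orbit, whose basin has nonempty interior and which has a dense forward orbit with a positive Lyapunov exponent. We use two published theorems.

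* **Shilnikov [15].** Every neighbourhood of a Shilnikov loop contains suspended horseshoes.
* **Homburg [16], building on [17].** Suppose that a smooth one-parameter family of three-dimensional flows has a Shilnikov loop that persists throughout the family, with $1/2<\nu<1$ and with nonzero derivative of $\nu$. Then Hénon-like strange attractors occur for a dense set of parameter values.

### 2.1 The conservative coupling

**Theorem 1.** *Let $\sin\psi=0$. If $\gamma\ge\kappa$, every recurrent solution of (1) is the static state or a steady pulsation, and every compact invariant set has zero topological entropy. If $\gamma<\kappa$, the initial conditions with bounded forward orbit have measure zero. In neither case is there a strange attractor.*

*Proof.* For $\gamma<\kappa$ the flow expands volume exponentially, which gives the claim. For $\gamma\ge\kappa$, the entropy statement follows from the recurrence statement by Poincaré recurrence and the variational principle. We use the fact that a continuous function that is monotone along a recurrent orbit is constant on it.

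If $\psi=\pi$, the derivative of $|a|^2-|b|^2$ is $2\kappa|a|^2+2\gamma|b|^2$, so only the origin is recurrent.

Let $\psi=0$ and $a\neq0$. By complex conjugation we may assume $\delta\ge0$. Set
$$U=\kappa+x,\quad \eta=y-\delta/2,\quad G=2\kappa-\gamma,\quad F=\eta(2\eta+\delta).$$
Then
$$\dot Z=2UZ,\qquad \dot U=-\gamma U+\gamma\kappa+F-Z,\qquad \frac{d}{dt}(Z\eta)=Z\left(G\eta-\frac{\gamma\delta}2\right).$$

If $\delta G=0$, then $Z\eta$ is monotone, hence constant on a recurrent orbit. Thus $u=\frac12\ln Z$ obeys an equation $\ddot u+\gamma\dot u=f(u)$, whose recurrent solutions are constant.

Otherwise put $\eta_0=\gamma\delta/(2G)$. The plane $\eta=0$ is crossed in only one direction, and $Z\eta$ is strictly monotone where $\eta/\eta_0<0$. A recurrent orbit therefore has $\eta=\eta_0e^\xi$. With $w=1-e^{-\xi}$ we have $\dot\xi=Gw-2U$.

(a) Suppose $G<0$, so that $\eta<0$ and $\eta_0<-\delta/2$. Let $F_0=F(\eta_0)$ and
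$$V=U^2+Z-(\gamma\kappa+F_0)\ln Z+\int_0^\xi(F-F_0)\,d\xi .$$
Then
$$\dot V=-2\gamma U^2+Gw^2\,\eta(2\eta+2\eta_0+\delta)\le0 .$$
Equality forces $U=\xi=0$, so the orbit is steady.

(b) Suppose $0<G\le\gamma$, that is, $\kappa\le\gamma<2\kappa$. Let $\varphi=\xi-w\ge0$, so that $\dot\varphi=w\dot\xi$, and put
$$V_1=U\xi-\tfrac14\gamma\xi^2-\tfrac12G\varphi,\qquad V_2=U^2+Z-\gamma G\varphi+\gamma\kappa\xi+\eta^2+\delta\eta .$$
Substituting $2U=Gw-\dot\xi$ gives
$$\dot V_1=\xi(\gamma\kappa+F-Z)-\tfrac12\gamma G\xi w-\tfrac12\dot\xi^2,\qquad \dot V_2=Gw(\gamma\kappa+F)-\tfrac12\gamma(G^2w^2+\dot\xi^2).$$
Hence $V=V_1+(Ze^\xi-V_2)/G$ satisfies
$$\dot V=\varphi\left[F+\gamma\left(\kappa-\tfrac12Gw\right)\right]+Z(e^\xi-1-\xi)+\frac{\gamma-G}{2G}\,\dot\xi^2 .$$
All three terms are nonnegative, because $F>0$, $w<1$ and $G<2\kappa$. On a recurrent orbit $\xi\equiv0$, and then $U\equiv0$. ∎

### 2.2 The nonconservative coupling

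**Theorem 2.** *Let $\sin\psi\ne0$ and $0<\beta<1$. There is an analytic arc of parameters with*
$$\delta\sin\psi<0,\qquad (1-\beta)\gamma<\kappa<\gamma<\beta|\delta|,$$
*along which (2) has a Shilnikov loop to a steady pulsation, with $1/2<\nu<1$ and $d\nu\neq0$. Consequently (2) has horseshoes at every point of the arc, and strange attractors on a dense subset of it.*

The proof follows an unstable orbit through several cycles of modulation. Each cycle consists of a long excursion and a short encounter with the threshold $|b|=|\delta|/2$. Steps (a) and (b) set up the coordinates, (c)–(e) treat the encounter, (f) treats the excursion, and (g) and (h) close the loop.

**(a) The rescaled equations.** Conjugation reverses the signs of $\delta$ and $\psi$, so we may assume $\sin\psi<0$. Take
$$\delta=2,\qquad\gamma=\varepsilon^3/2,\qquad\kappa=k\gamma,\qquad c=-\cot\psi,$$
with $\varepsilon$ small and $k$ near 1. For $b\neq0$ write
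$$b=\rho e^{i\chi},\qquad a=(\gamma/|\sin\psi|)^{1/2}(X+iY)\,e^{i(\chi/2-\pi/4)} .$$
With $D=X^2-Y^2$, $T=2XY$ and $n=(T+cD)/(2\rho)$, equations (1) give

$$\begin{aligned}\dot X&=\kappa X+(1+\rho+\gamma n)Y,\\ \dot Y&=\kappa Y-(1-\rho+\gamma n)X,\\ \dot\rho&=\gamma(D-cT-\rho).\end{aligned}\tag{3}$$

The reflection $(X,Y)\mapsto(-X,-Y)$ is a symmetry, and reflected points represent the same point of (2).

Now set $\tau=\varepsilon t$, $X=r$, $Y=\varepsilon v/2$ and $1-\rho^2=\varepsilon^2q$. A prime denotes $d/d\tau$. In these variables (3) is analytic at $\varepsilon=0$, where it becomes

$$r'=v,\qquad v'=-qr,\qquad q'=1-r^2 . \tag{4}$$

This limit does not depend on $\psi$, which is why one argument covers all nonconservative couplings.

**(b) An adiabatic invariant and a clock.** Let $k=1$, $q>0$ and $\Omega=\varepsilon\sqrt q=\sqrt{1-\rho^2}$. Define $m\ge0$ and $\theta$ modulo $4\pi$ by
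$$r=\sqrt{m(1+\rho)}\,\cos\frac\theta2,\qquad v=-2\sqrt{\frac{mq}{1+\rho}}\,\sin\frac\theta2 .$$
Then $D=m(\rho+\cos\theta)$, $T=-m\Omega\sin\theta$ and $X^2+Y^2=m(1+\rho\cos\theta)$. The quantity $h=m\Omega^2=(1-\rho)X^2+(1+\rho)Y^2$ obeys
$$\dot h=\gamma\left[2h+\rho D-(X^2+Y^2)^2\right].$$
From this and (3),

$$\begin{aligned}q'&=\rho^2(1-m)-\rho m(\cos\theta+c\Omega\sin\theta),\\ m'&=\frac m{2q}\Big[(2-m)\big(1-\tfrac32\rho^2\big)+\rho\big(\cos\theta-\tfrac12m\rho\cos2\theta+2cm\Omega\sin\theta\big)\Big],\\ \theta'&=2\sqrt q+\frac1q\Big[\Omega n(1+\rho\cos\theta)+\tfrac12(D-cT-\rho)\sin\theta\Big].\end{aligned}\tag{5}$$

The estimates of this step are uniform for $\varepsilon\ge0$, $m\le3$, $q\ge1$ and $0<\rho\le1$. We have $\theta'=2\sqrt q+O(1/(\rho q))$ and $q'=O(1)$, while $m'$, $\rho'$ and $\Omega'$ are $O(1/q)$.

Define
$$K=m(2-m)\rho^2\sqrt q .$$
Since $(\rho^2\sqrt q)'=(\frac32\rho^2-1)q'/\sqrt q$, the terms of $K'$ that do not contain $\theta$ cancel. Thus $K'=\rho q^{-1/2}f$, where $f$ is a trigonometric polynomial in $\theta$ of mean zero, with coefficients polynomial in $m,\rho,\Omega$. Let $g$ be its primitive in $\theta$ of mean zero. Then

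$$\tilde K=K-\frac{\rho g}{2q}\qquad\text{satisfies}\qquad\tilde K'=O(q^{-2}). \tag{6}$$

In the same way,

$$\ell=-\frac{\ln\rho^2}{\varepsilon^2}+\frac{m(\sin\theta-c\Omega\cos\theta)}{2\rho\sqrt q}\qquad\text{satisfies}\qquad\ell'=1-m+O(\rho^{-2}q^{-3/2}). \tag{7}$$

At $\varepsilon=0$ the first term of $\ell$ equals $q$.

**(c) The outcomes of an encounter.** The flow (4) preserves volume. Its equilibria are $P=(1,0,0)$ and $\bar P=(-1,0,0)$. Their eigenvalues solve $\lambda^3=2$, so they are saddle-foci with one unstable direction. Moreover
$$L=v^2+q(r^2-1)\qquad\text{satisfies}\qquad L'=-(r^2-1)^2 .$$
Hence $P$ and $\bar P$ are the only possible limit points of an orbit.

The surface $L=-1$ is transverse to the flow. It consists of three sheets, each diffeomorphic to a plane: $\Sigma$, on which $|r|<1$, and $\Sigma_\pm$, on which $\pm r>1$. Let $R$ and $B_\pm$ be the open sets swept out by the orbits through $\Sigma$ and $\Sigma_\pm$. Put $B=B_+\cup B_-$.

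**Lemma 1.** *An orbit of (4) that starts in $\{L>-1\}$ either reaches $L=-1$ or converges to $P$ or $\bar P$. For initial points in a fixed compact subset of $\{L>-1\}$ and $(\varepsilon,k)$ near $(0,1)$, each orbit of (3) either first reaches $L=-1$ transversally or converges to the continuation of $P$ or $\bar P$.*

*Proof.* Suppose that $L>-1$ along a forward orbit of (4). Then $\int(r^2-1)^2d\tau<\infty$. So $q$ is bounded on bounded time intervals, the solution is global, and $q$ varies by $o(1)$ on late unit intervals.

If $q\to-\infty$, then eventually $(r^2)''\ge r^2$, so $r^2$ tends to $0$ or $\infty$. If $q\to+\infty$, the zeros of $r$ have spacing $(1+o(1))\pi/\sqrt q$, while $v^2\le2q$. Then $|r|\le1/2$ on a fixed fraction of each late unit interval. Both cases contradict the convergence of the integral.

There are therefore times tending to infinity at which $q$ is bounded and $r^2\to1$, and hence $v$ is bounded. The orbit has a limit point, and so converges to $P$ or $\bar P$.

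On $W^u(P)\setminus\{P\}$ we have $L<0$, and therefore $r^2\ne1$. Its inner branch thus reaches $\Sigma$, at a point that we call $p$, and its outer branch reaches $\Sigma_+$. An orbit that comes close enough to a hyperbolic equilibrium either converges to it or leaves close to its unstable manifold, uniformly under small perturbations. Together with transversality and compactness, this proves the second statement. ∎

The same local picture gives three facts about (4).

* Every point of $W^s(P)$ is a limit of points of $B_+$.
* No point of $W^s(P)$ is a limit of points of $W^s(\bar P)$.
* An arc in $R\cap\{L>0\}$ that ends on $W^s(P)\setminus\{P\}$ is carried to a spiral in $\Sigma$, which converges to $p$ and winds infinitely often around it.

**(d) The incoming and outgoing invariants.** We remain at $\varepsilon=0$. Given $A>0$ and $q_0$ large, the region $|K|<A$, $q>q_0$ has two parts, on which
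$$m=1\mp\sqrt{1-K/\sqrt q}\,.$$
We call them *outgoing* (upper sign, with $K\ge0$) and *incoming* (lower sign).

**Lemma 2.** *In these regions $K$ has a limit $K_\pm$ as $\tau\to\pm\infty$. The limit is analytic in $(K,q,\theta)$, and $K_\pm-K$ and its first derivatives in $K$ and $q$ are $O(1/q)$. The flux of (4) through a loop encircling the invariant tube $K_\pm=K_0$ is $\pi K_0$.*

*Proof.* Use $\theta$ as time and put $\zeta=q^{3/2}$. Equations (5) are analytic for complex $K$ and $\zeta$ with $|K|<A+2$ and $\operatorname{Re}\zeta$ large. Up to $O(|\zeta|^{-1/3})$, the derivative $d\zeta/d\theta$ equals $\frac34$ in the outgoing region and $-\frac34(1+2\cos\theta)$ in the incoming region. So $\operatorname{Re}\zeta$ grows linearly as $\theta\to\pm\infty$, apart from a bounded oscillation.

The computation behind (6) gives $d\tilde K/d\theta=O(|\zeta|^{-5/3})$. Solutions that start with $|K|<A+1$ therefore stay in the domain, and $K$ converges uniformly, with total change $O((\operatorname{Re}\zeta)^{-2/3})$. Cauchy's estimates give the bounds on the derivatives.

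Since (4) has zero divergence, the flux through a loop does not change when the loop slides along orbits. In a plane of constant $q$, the flux through an ellipse of constant $m$ is
$$\iint(1-r^2)\,dr\,dv=2\pi m\sqrt q\,\left(1-\frac m2\right)=\pi K .$$
The section of the tube lies between two such ellipses, with $K=K_0+O(1/q)$, whose areas differ by $O(1/q)$. Let $q\to\infty$. ∎

Beyond $\Sigma$, an orbit has $q'>0$. It also has $m<1/2$, because $L=q(2m-1)$. It has no limit point, so $q\to\infty$, and $K$ converges by (6) and (7). Thus $K_+$ extends to a continuous first integral on all of $R$.

On $\Sigma$, the function $K_+$ vanishes only at the point $o$ that lies on the invariant axis $r=v=0$. For $K>0$ the set
$$\Delta_K=\Sigma\cap\{K_+\le K\}$$
is a closed disc with smooth boundary $\{K_+=K\}$ and flux $\pi K$. To see this, take the corresponding disc of Lemma 2 in a plane of large $q$ and follow it backward. Its points reach $\Sigma$, since a backward orbit that remained in $\{L<-1,\ |r|<1\}$ would be bounded and yet have no limit point.

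Put $K_*=K_+(p)>0$ and $A=K_*+3$. In the incoming region fix a section $\Pi=\{\ell=\ell_0\}$, with $\ell_0$ large. By (7) and Lemma 2, $\Pi$ is transverse to (4), no orbit meets it twice, and $(K_-,\theta)$ are coordinates on it. Let $C_K\subset\Pi$ be the circle $K_-=K$. It is invariant under the reflection.

**(e) A flux argument.** We show that successive encounters, with freely chosen phases, can lead from $K_*$ into $B$.

**Lemma 3.** *Let $0\le K\le K_*$ and $C_K\cap B=\emptyset$.*

1. *If $C_K\subset R$, its image $J_K\subset\Sigma$ is a Jordan curve that encloses $o$ and $p$.*
2. *There is a point of $C_K\cap R$ at which $K_+>K_*$.*
3. *If $K>0$, then $K_+$ takes values on both sides of $K_*$ along some arc of $C_K\cap R$.*

*Proof.* Suppose first that $C_K\subset R$. The curve $W^u(P)$ is a properly embedded line contained in $\{L\le0\}$. Within $\{L>0\}$, the circle $C_K$ can be deformed to an ellipse $m=2$ in a plane $q=\text{const}>0$. The inner branch of $W^u(P)$ crosses the flat disc bounded by this ellipse exactly once. The outer branch has $q<0$ and misses it.

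So $C_K$ links $W^u(P)$ once, and so does $J_K$. Since $W^u(P)$ meets $\Sigma$ only at $p$, the curve $J_K$ encloses $p$. The same argument with the axis shows that it encloses $o$.

As $p\in\partial\Delta_{K_*}$, the curve $J_K$ cannot lie in $\Delta_{K_*}$. This proves 2. If $K_+\ge K_*$ held on all of $J_K$, the curve would enclose the interior of $\Delta_{K_*}$ and a neighbourhood of $p$. Its flux $\pi K$ would then exceed $\pi K_*$. This proves 3.

Suppose now that $C_K\not\subset R$. The sets $C_K\cap W^s(P)$ and $C_K\cap W^s(\bar P)$ are closed, disjoint and exchanged by the reflection. They are therefore both nonempty, and they cannot cover the circle. Some arc of $C_K\cap R$ thus ends on $W^s(P)$. Its image spirals into $p$ and meets both sides of the smooth curve $\partial\Delta_{K_*}$. ∎

Let $I=(0,K_*+1)$. Call a set $S\subset I$ *saturated* if it contains $K_*$ and has the following property: whenever $K\in S$ and $K_+$ takes values on both sides of a number $\hat K\in I$ along an arc of $C_K\cap R$, then $\hat K\in S$.

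**Lemma 4.** *Every saturated set contains a value $K$ for which $C_K$ meets $B$.*

*Proof.* Suppose not. By Lemma 3, $K_*$ is interior to $S$. Let $K_1\in[0,K_*)$ be the least number such that $(K_1,K_*]$ lies in the interior of $S$.

Take $K\in(K_1,K_*]$. The circle $C_K$ misses $W^s(P)$ and $W^s(\bar P)$, since otherwise a nearby circle would meet $B$. Hence $C_K\subset R$. By Lemma 3, saturation and the minimality of $K_1$, we have $K_+\ge K_1$ on $J_K$. So $J_K$ encloses the set $\Sigma\cap\{K_+<K_1\}$, whose flux is $\pi K_1$. The curves $J_K$ are disjoint and all enclose $o$, so they are nested in the order of their fluxes $\pi K$.

Since $B$ is open, $C_{K_1}$ also misses $B$. By Lemma 3 it contains a point of $R$ at which $K_+>K_1$. Choose a small coordinate rectangle $N\subset\Pi\cap R$ centred at this point, on which $K_+>K_1$.

Let $K$ be slightly larger than $K_1$. The image in $\Sigma$ of $N\cap\{K_-<K\}$ is connected, misses $J_K$, and meets $J_{\hat K}$ for $K_1<\hat K<K$. It therefore lies inside $J_K$. In particular, $J_K$ encloses the image of $N\cap\{K_-<K_1\}$. This image is disjoint from $\{K_+<K_1\}$ and has a flux $\Phi>0$ that does not depend on $K$. Thus
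$$\pi K\ge\pi K_1+\Phi,$$
which fails as $K\downarrow K_1$. ∎

**(f) The long excursion.** We return to $\varepsilon>0$, with $k=1$.

**Lemma 5.** *Let $z$ range over a compact subset of $\Sigma$ on which $K_0=K_+(z)\in I$. For small $\varepsilon$, the orbit of (3) through $z$ reaches $\Pi$ at a time that is continuous in $(z,\varepsilon)$. The arrival point and the total increase $\Delta\theta$ of the angle satisfy, uniformly in $z$,*

$$K_-=K_0+o(1),\qquad \varepsilon^3\Delta\theta=4\ln\frac{16}{\varepsilon K_0}-8+o(1). \tag{8}$$

*Proof.* Fix a large $\ell_1>\ell_0$. For small $\varepsilon$ the orbit follows (4) up to $\ell=\ell_1$, where $m<1/2$ and $K=K_0+O(1/\ell_1)$. Continue it for as long as $\ell\ge\ell_1$ and $K_0/2\le K\le2K_0$.

On this stretch $0<m<2$ and $\rho^2\sqrt q\ge K_0/2$. The second term of $\ell$ is therefore $O(q^{-1/4})$, and the error in (7) is $O(1/q)$. From $\varepsilon^2q=1-\rho^2$ and continuity we obtain
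$$q\ge\tfrac12\min(\ell,\varepsilon^{-2}),\qquad \rho^2\ge\tfrac12\varepsilon K_0,\qquad \ell=O(\varepsilon^{-2}|\ln\varepsilon|).$$

In the strip $1/2\le m\le3/2$ we have $\rho^2\sqrt q\le3K_0$. So $\rho$ is small, hence $q\ge\frac12\varepsilon^{-2}$, and hence $\rho^2=O(\varepsilon)$. By (5) the strip is crossed only upward, in a time $O(\varepsilon^{-2})$. Before the crossing $\ell'\ge1/3$, and after it $\ell'\le-1/3$. It follows that
$$\int q^{-2}d\tau=O\left(1/\ell_1+\varepsilon^2|\ln\varepsilon|\right).$$

By (6), $K$ stays strictly within its bounds. The orbit therefore returns to $\ell=\ell_1$, with $m>3/2$ and $K=K_0+O(1/\ell_1)+o(1)$. It then follows (4) along an incoming tube for a bounded time, and crosses $\Pi$ transversally. Since $\ell_1$ is arbitrary, the first formula follows.

For the angle, put $s=\varepsilon^2\tau$ and $\Lambda=\varepsilon^2\ell=-\ln\rho^2+O(\varepsilon^2)$. We have $\theta'=2\Omega/\varepsilon+O(1)$ over a time $O(\varepsilon^{-2}|\ln\varepsilon|)$, so
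$$\varepsilon^3\Delta\theta=2\int\Omega\,ds+o(1).$$

Fix a large $\Lambda_1$. On each of the two legs where $\Lambda\le\Lambda_1$, the speed $|d\Lambda/ds|$ is at least $1/3$. It tends to 1 at each fixed $\Lambda>0$, because $m(2-m)=\varepsilon K/(\rho^2\Omega)\to0$. By dominated convergence, each leg contributes to $\int\Omega\,ds$ the limit
$$\int_0^{\Lambda_1}\sqrt{1-e^{-\Lambda}}\,d\Lambda=\Lambda_1-2+2\ln2+O(e^{-\Lambda_1}).$$

Between the legs,
$$\Omega=1+O(\rho),\qquad\frac{dm}{ds}=\tfrac12m(2-m)+O(\rho),\qquad\int\rho\,ds=O(e^{-\Lambda_1/2})+o(1).$$
The function $\Lambda-2\ln(2-m)$ for $m\le1$, and the function $2\ln m-\Lambda$ for $m\ge1$, both have $s$-derivative $1+O(\rho)$. At the two ends $m\to0$ and $m\to2$. At $m=1$ we have $\Lambda=-\ln(\varepsilon K_0)+o(1)$. This part therefore contributes
$$-2\ln(\varepsilon K_0)-2\Lambda_1+4\ln2+O(e^{-\Lambda_1/2})+o(1).$$
Add the three contributions, let $\varepsilon\to0$, and then let $\Lambda_1\to\infty$. ∎

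**(g) The choice of phases.** Let $\Gamma_{\varepsilon,k}(\tau)$ be the continuation of the inner branch of $W^u(P)$, parametrized analytically in $(\varepsilon,k)$. Call $K\in I$ *attained* if there are intervals $E_j=[\varepsilon_j,\varepsilon_j+d_j]$ and continuous functions $\tau_j$ on them such that:

* $\varepsilon_j\to0^+$ and $d_j|\ln\varepsilon_j|/\varepsilon_j\to0$;
* the curves $\varepsilon\mapsto\Gamma_{\varepsilon,1}(\tau_j(\varepsilon))$, $\varepsilon\in E_j$, lie in $\Pi$;
* on these curves $K_-\to K$ uniformly, and the length of the range of the lifted angle $\theta$ tends to infinity.

**Lemma 6.** *The attained values form a saturated set.*

*Proof.* The branch $\Gamma_{\varepsilon,1}$ first meets $\Sigma$ at $p+o(1)$. Apply Lemma 5 with $d_j=\alpha_j\varepsilon_j/|\ln\varepsilon_j|$. By (8), the arrival angles at the two ends of $E_j$ differ by $\varepsilon_j^{-3}(12\alpha_j+o(1))$. This tends to infinity if $\alpha_j\to0$ slowly enough. Hence $K_*$ is attained.

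Now let $K$ be attained, and let $K_+$ take values on both sides of $\hat K\in I$ along a compact arc of $C_K\cap R$. Shrink the arc so that $K_+\in I$ on it. For large $j$, part of the $j$-th curve runs along this arc. The flow (3) carries that part to $\Sigma$, uniformly close to the image of the arc under (4).

Fix a small $\alpha>0$. There is then a subinterval of $E_j$ on which the value of $K_+$ at $\Sigma$ stays in $[\hat K-\alpha,\hat K+\alpha]$, and takes the two extreme values at the ends. Apply Lemma 5 on this subinterval. The new curve in $\Pi$ has $|K_--\hat K|\le\alpha+o(1)$.

By the first condition on $E_j$, both $\varepsilon^{-3}$ and $\varepsilon^{-3}\ln\varepsilon$ vary over it by $o(\varepsilon_j^{-3})$. The arrival angles at the two ends therefore differ by
$$\varepsilon_j^{-3}\left(4\ln\frac{\hat K+\alpha}{\hat K-\alpha}+o(1)\right).$$
Letting $\alpha\to0$ slowly with $j$ shows that $\hat K$ is attained. ∎

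**(h) The loop.** By Lemmas 4 and 6, there is an attained $K$ for which $C_K$ meets $B$. By reflection, $C_K$ meets both $B_+$ and $B_-$.

Fix a large $j$, and follow each point $\Gamma_{\varepsilon,k}(\tau_j(\varepsilon))$, $\varepsilon\in E_j$, forward under (3). For $k$ near 1 these points lie in a fixed compact neighbourhood of $C_K$, so Lemma 1 applies. Since the curve winds around $C_K$, there is a value of $\varepsilon$ for which the orbit first reaches $L=-1$ on $\Sigma_+$, and another for which it does so on $\Sigma_-$. Both outcomes persist under small changes of $(\varepsilon,k)$.

The eigenvalues of the saddle-focus, in the time $t$, add up to $2(\kappa-\gamma)$. Hence
$$\nu=\frac12+\frac{\gamma(1-k)}{\lambda}.$$
So $(\varepsilon,\nu)$ are analytic coordinates near $E_j\times\{k=1\}$, and $\nu>1/2$ means $\kappa<\gamma$.

Fix any $\nu$ slightly above $1/2$, and let $\varepsilon$ run through $E_j$. Transverse first arrival on $\Sigma_+$, on $\Sigma_-$ and on $\Sigma$ defines three disjoint open subsets of $E_j$. At least two are nonempty, so they do not cover $E_j$. At a remaining value, Lemma 1 shows that $\Gamma_{\varepsilon,k}$ converges to the continuation of $P$ or $\bar P$. These are the same equilibrium of (2), so we have a Shilnikov loop.

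For each integer $i$, the condition that $\Gamma_{\varepsilon,k}(i)$ lie on one of the two local stable manifolds is an analytic equation on an open set of parameters. We have found loops for a whole interval of values of $\nu$, so $\nu$ takes uncountably many values on one of these analytic sets. A planar analytic set is a countable union of points, analytic arcs and open sets. It therefore contains an analytic arc along which $d\nu\ne0$.

The inequalities of the theorem hold for $j$ large and $\nu$ close to $1/2$. The theorems of Shilnikov and Homburg now complete the proof of Theorem 2. ∎

### 2.3 The complete flow

The chaos survives when the nonresonant terms, the higher-order terms and the other modes are restored.

**Theorem 3.** *Consider a smooth family of vector fields on $\mathbb R^N$. Suppose that at one parameter value an equilibrium has simple eigenvalues $\pm i\omega$ and $\pm2i\omega$, with $\omega>0$, and no others on the imaginary axis. Suppose that $\kappa,\gamma,\delta$ can be varied independently there, and that $\operatorname{Im}(c_1c_2)\ne0$. Then, arbitrarily near that value, there are open sets of parameters with $0<\kappa<\gamma$ for which the flow has a compact invariant set of positive topological entropy. These invariant sets shrink to the equilibrium.*

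*Proof.* Reduce to the centre manifold and remove the nonresonant quadratic terms. Take $(\kappa_0,\gamma_0,\delta_0)$ from Theorem 2, and choose the parameters $\mu(\kappa_0,\gamma_0,\delta_0)$ with $\mu>0$ small. Scale the amplitudes by $\mu$ and time by $1/\mu$. The variables $Z,x,y$ are invariant under the fast rotation. On compact subsets of $\{Z>0\}$ they therefore obey (2) up to terms that are $O(\mu)$, uniformly in the remaining phase.

The horseshoe of (2) provides a rectangle $Q$ in a cross-section and two disjoint strips $Q_0,Q_1\subset Q$. An iterate of the return map stretches each strip strictly across $Q$, from left to right, and keeps it strictly between the top and the bottom. These conditions are open in the $C^0$ topology. By Gronwall's inequality they hold for the complete flow on $Q_0\times S^1$ and $Q_1\times S^1$, for small $\mu$ and all nearby parameters.

Every path that crosses $Q\times S^1$ from left to right thus contains, in each $Q_i\times S^1$, a subpath whose image crosses again. By induction and compactness, every binary itinerary is realized, as in the topological horseshoes of [18]. A compact invariant set of the return map therefore factors onto the two-shift. The return times are bounded, so the flow has positive entropy. ∎

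### 2.4 The Lyapunov dimension

Let $\kappa<\gamma$, and take any compactly supported ergodic measure of (1) with positive entropy. Its largest Lyapunov exponent $\lambda_1$ is positive by Ruelle's inequality. The vector field and the generator of the symmetry give two bounded solutions of the variational equation. They are independent almost everywhere, since the measure is not carried by a periodic orbit or a point. So two exponents vanish, and the divergence fixes the last one at $-\lambda_1-2(\gamma-\kappa)$. Hence

$$d_L=3+\frac{\lambda_1}{\lambda_1+2(\gamma-\kappa)},\qquad 3<d_L<4 . \tag{9}$$

This elementary consequence of the symmetry agrees with the dimensions between 3 and 4 reported in [2].

## 3 Conclusion

The table summarizes the results for the equations (1).

| Coupling | Rates | Behaviour | Strange attractors |
|---|---|---|---|
| $\sin\psi=0$ | $\kappa\le\gamma$ | only static or steady recurrence | none |
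| any $\psi$ | $\kappa>\gamma$ | almost all orbits unbounded | none |
| $\sin\psi\ne0$ | suitable $\kappa<\gamma\ll\lvert\delta\rvert$ | Shilnikov loops, horseshoes, $3<d_L<4$ | exist |

The two-mode mechanism proposed by Buchler and Kolláth thus produces chaos for every nonconservative coupling, however small the phase, at suitable rates and detuning. The linear eigenvalues do not decide the matter, because the same values of $\kappa,\gamma,\delta$ give no chaos at $\psi=0$. The rates reconstructed for R Scuti [19] are in the ratio $\gamma/\kappa=0.0062/0.0044$, which falls under case (b) of Theorem 1. A model of that star needs a nonconservative coupling or terms beyond (1).

Chaos also does not require growth rates comparable to the frequency. By Theorem 3 it occurs for arbitrarily small ones, although the modulations are then slow.

The results have two limits. First, Theorem 2 finds its loops at large detuning and nearly equal rates. It does not map the whole chaotic region or show that a given star lies in it. Second, strange attractors are proved for the amplitude equations, while for the complete flow we prove positive entropy only. Computing $\psi$ from nonadiabatic stellar models would be the natural next step toward the observations.
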